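\documentclass[english]{extarticle}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,mathtools,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MK}{\mathrm{dist}_{\mathrm{MK},2}}
\newcommand{\Hus}{\widetilde{W}_{\hbar}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\textbf{\Large THE MAGNETIC SEMI-CLASSICAL LIMIT FROM CONSERVATION OF ENERGY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Ben Porat's Monge-Kantorovich estimate between the von Neumann and Liouville equations with a non-constant magnetic field. The proof rests on conservation of energy and Ehrenfest's equations. It uses no operator valued couplings, no commutator of two second order operators and no description of the domain of the magnetic harmonic oscillator. The estimate is obtained with its original constants and in every dimension. For the 2D vector potential $\frac{1}{\epsilon}x^{\bot}$, the estimate uniform in $\epsilon$ is proved for an $\epsilon$-weighted distance, and an example shows that it is false without the weight.
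\end{abstract}

\section{Introduction}

Let $A$ be a magnetic vector potential and $V$ an electric potential on $\R^d$, and put $U(x)\coloneqq\frac12|x|^2+V(x)$. We compare the probability density $f(t,x,\xi)$ which solves the Liouville equation
\begin{equation}\label{Liouville}
\partial_tf+\left\{\tfrac12|\xi+A(x)|^2+U(x),f\right\}=0,\qquad f|_{t=0}=f^{\ini},
\end{equation}
where $\{f,g\}=\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g$, with the density operator $R_\hbar(t)$ on $\mathfrak H\coloneqq L^2(\R^d_y)$ which solves the von Neumann equation
\begin{equation}\label{vN}
\partial_tR_\hbar+\frac i\hbar[\Ham,R_\hbar]=0,\qquad R_\hbar|_{t=0}=R_\hbar^{\ini}.
\end{equation}
Here
\[
\Ham\coloneqq\tfrac12|\Pi|^2+U(y),\qquad\Pi\coloneqq-i\hbar\nabla_y+A(y).
\]

For $A=0$, Golse and Paul \cite{GP} bounded the Monge-Kantorovich distance between $f$ and the Husimi transform of $R_\hbar$ by means of a pseudo-distance $E_\hbar$, defined through operator valued couplings. Ben Porat \cite{BP} extended their estimate to non-constant magnetic fields, and his theorem is the subject of this paper. His proof propagates a coupling and commutes $\Ham$ with a second order magnetic cost operator, using an identity for iterated anti-commutators. To justify this calculation he identifies the domain of $\Ham$ with that of the harmonic oscillator. That step relies on a magnetic maximal inequality and is the reason for his assumption $d\geq3$. The comparison inequalities of \cite{GP} then lead back to the Monge-Kantorovich distance. Later results with a non-constant field concern other limits: from Hartree-Fock to Vlasov-Poisson \cite{CY}, from many fermions to Vlasov \cite{CS}, and towards monokinetic fluids \cite{BP2}.

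\medskip
The idea of the present proof is as follows. The initial state is a mixture of coherent states, so it is enough to compare one wave function $\psi(t)$ with one classical trajectory, of position $X(t)$ and velocity $v(t)$. Write $\langle T\rangle\coloneqq\langle\psi,T\psi\rangle$. Expanding the squares in the magnetic cost gives
\begin{equation}\label{idea}
\begin{split}
\tfrac12\|(y-X)\psi\|^2+\tfrac12\|(\Pi-v)\psi\|^2={}&\langle\Ham\rangle+\left(\tfrac12|v|^2+U(X)\right)\\
&-\langle V\rangle-V(X)-X\cdot\langle y\rangle-v\cdot\langle\Pi\rangle.
\end{split}
\end{equation}
The first two terms on the right are the quantum and classical energies, and they are constant. Thus the second order part of the cost never has to be differentiated. What remains is governed by Ehrenfest's equations for $\langle V\rangle$, $\langle y\rangle$ and $\langle\Pi\rangle$, and the energy bound is enough to justify these.

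\medskip
Several ingredients are borrowed. The magnetic cost, and the use of the support of $f^{\ini}$ to bound $v$, come from \cite{BP}. The reduction to one coherent state by convexity is used by Cotler and Hern\'andez \cite{CH}. Their Hamiltonians either split as a function of $\xi$ plus a function of $x$, or are smooth with bounded second derivatives, and this excludes $|\xi+A(x)|^2$ unless $A$ is affine. Subtracting a conserved energy before differentiating is the modulated energy method; see \cite{Br}, its quantum versions \cite{GP2,BP2}, and its use along a single trajectory in soliton dynamics \cite{BJ,Sq}. Our justification of Ehrenfest's equations is an easy case of the argument in \cite{FS}. The contribution here is the observation that, through \eqref{idea}, these tools replace both the operator algebra and the spectral theory of \cite{BP}, together with the treatment of the constants in Sections \ref{sec:shift} and \ref{sec:eps}.

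\medskip
Section \ref{sec:main} states the results. Sections \ref{sec:field} and \ref{sec:MK} contain the complete proof of the semi-classical estimate. Section \ref{sec:shift} gains a factor $2$ in the $\hbar$ terms, which is present in the statement of \cite{BP} but is not delivered by the argument there (see Remark \ref{rem:norm}). Section \ref{sec:eps} treats the strong constant field.

\section{Preliminaries and Main Results}\label{sec:main}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of scalar or vector valued $L^2$ functions, the inner product being antilinear in its first argument. For a vector field $g$, the matrix $\nabla g$ has entries $(\nabla g)_{kl}=\partial_lg_k$. Matrices carry the operator norm. Our assumptions are the following.

\smallskip
$(\mathbb A)$. $A\in C^\infty(\R^d;\R^d)$, $\mathrm{Lip}(A)\leq K$ and $\mathrm{Lip}(\nabla A)\leq K'$.

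$(\mathbb V)$. $V\in C^1(\R^d;\R)$, $L\coloneqq\mathrm{Lip}(\nabla V)<\infty$ and $U=\frac12|x|^2+V\geq0$.

\smallskip\noindent
The magnetic field $B\coloneqq\nabla A-(\nabla A)^T$ is skew-symmetric, with $|B|\leq2K$ and $\mathrm{Lip}(B)\leq2K'$.

Let $\Phi_t(z)=(X(t),\Xi(t))$ be the Hamiltonian trajectory starting at $z=(x,\xi)$, and let $v\coloneqq\Xi+A(X)$. Then
\begin{equation}\label{Newton}
\dot X=v,\qquad\dot v=B(X)v-X-\nabla V(X).
\end{equation}
The energy $\frac12|v|^2+U(X)$ is conserved, so $v$ is bounded and the flow is global. The solution $f(t)$ of \eqref{Liouville} is the image of $f^{\ini}$ under $\Phi_t$.

We quote one result, which gives \eqref{vN} its meaning: if $A\in L^4_{\mathrm{loc}}$, $\operatorname{div}A\in L^2_{\mathrm{loc}}$ and $0\leq U\in L^2_{\mathrm{loc}}$, then $\Ham$ is essentially self-adjoint on $C_0^\infty(\R^d)$ \cite{LS}. The solution of \eqref{vN} is $R_\hbar(t)=e^{-it\Ham/\hbar}R_\hbar^{\ini}e^{it\Ham/\hbar}$.

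The coherent state at $z=(x,\xi)$ is $\varphi_z(y)\coloneqq(\pi\hbar)^{-d/4}e^{-|y-x|^2/2\hbar}e^{i\xi\cdot y/\hbar}$. The Toeplitz operator of a probability measure $\mu$ and the Husimi transform of a density operator $R$ are
\[
\mathrm{OP}^T_\hbar((2\pi\hbar)^d\mu)\coloneqq\int|\varphi_z\rangle\langle\varphi_z|\,\mu(dz),\qquad\Hus[R](z)\coloneqq(2\pi\hbar)^{-d}\langle\varphi_z,R\varphi_z\rangle.
\]
Let $\mathcal P_2$ be the set of Borel probability measures on $\R^d\times\R^d$ with finite second moments. For $\lambda>0$ set
\[
\MK^\lambda(\mu,\mu')^2\coloneqq\inf_\pi\int\left(|x-x'|^2+\lambda^2|\xi-\xi'|^2\right)\pi(dz\,dz'),
\]
where $\pi$ runs over the probability measures with marginals $\mu$ and $\mu'$. The usual Monge-Kantorovich distance is $\MK\coloneqq\MK^1$.

\begin{thm}\label{main}
Let $d\geq1$ and assume $(\mathbb A)$ and $(\mathbb V)$. Let $f^{\ini},\mu^{\ini}\in\mathcal P_2$, and suppose that for some $\rho_0>0$
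\[
\mathrm{supp}(f^{\ini})\subset\left\{(x,\xi)\ \middle|\ \tfrac12|\xi+A(x)|^2+U(x)\leq\rho_0^2\right\}.
\]
Let $f$ and $R_\hbar$ solve \eqref{Liouville} and \eqref{vN}, with $R^{\ini}_\hbar=\mathrm{OP}^T_\hbar((2\pi\hbar)^d\mu^{\ini})$. Set
\[
\alpha\coloneqq2+L^2+4\rho_0\max(2K'^2,1),\quad\beta\coloneqq\max(2,1+2K^2)^2,\quad\gamma\coloneqq L+2\sqrt2K'\rho_0.
\]
Then $\gamma<\alpha$, and for all $\hbar>0$ and $t\geq0$
\begin{align}
\MK\big(f(t),\Hus[R_\hbar(t)]\big)^2&\leq\beta e^{\gamma t}\left(\MK(f^{\ini},\mu^{\ini})^2+d\hbar\right)+d\hbar,\label{first}\\
\MK\big(f(t),\Hus[R_\hbar(t)]\big)^2&\leq\beta e^{\alpha t}\left(\MK(f^{\ini},\mu^{\ini})^2+\frac{d\hbar}2\right)+\frac{d\hbar}2.\label{second}
\end{align}
\end{thm}

\begin{rem}\label{rem:norm}
Inequality \eqref{second} is Theorem 2.4 of \cite{BP} exactly as stated, without the assumptions that $d\geq3$ and that $V$ is even and bounded. Inequality \eqref{first}, divided by $2$, is the same theorem for the transport cost $\frac12|z-z'|^2$, with a better exponent.

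The argument of \cite{BP} requires this halved cost. Indeed, it uses the bound $E_\hbar(f,R)^2\geq\MK(f,\Hus[R])^2-\frac{d\hbar}2$ (Lemma 5.1 there). If $R=|\varphi_0\rangle\langle\varphi_0|$ and $f$ shrinks to $\delta_0$, then $E_\hbar^2\to\frac{d\hbar}2$, whereas $\MK^2\to2d\hbar$ for the cost $|z-z'|^2$. Thus \eqref{first} already contains what that argument yields. We prove \eqref{second} as well, so that the theorem is established in both normalizations.
\end{rem}

\begin{thm}\label{strong}
Let $d=2$ and $A(x)=\frac1\epsilon x^\bot$, where $x^\bot=(-x_2,x_1)$ and $\epsilon>0$. Suppose that $L=\mathrm{Lip}(\nabla V)<\infty$ and that $U$ is bounded from below. Let $f^{\ini},\mu^{\ini}\in\mathcal P_2$, and let $f$ and $R_\hbar$ solve \eqref{Liouville} and \eqref{vN} with $R^{\ini}_\hbar=\mathrm{OP}^T_\hbar((2\pi\hbar)^2\mu^{\ini})$. Then for all $t\geq0$
\[
\MK^\epsilon\big(f(t),\Hus[R_\hbar(t)]\big)^2\leq e^{\epsilon(1+L)t}\left(\MK^\epsilon(f^{\ini},\mu^{\ini})^2+(1+\epsilon^2)\hbar\right)+(1+\epsilon^2)\hbar.
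\]
\end{thm}

\begin{rem}
We have $\epsilon(1+L)\leq\max(2,\epsilon^2(1+L^2))$. Division by $2$ therefore gives the inequality of Theorem 2.6 in \cite{BP} for the cost $\frac12|x-x'|^2+\frac{\epsilon^2}2|\xi-\xi'|^2$, whose quantization is used in the proof there. That theorem is stated for the unweighted distance, and in that form it is false: see Remark \ref{counter}.
\end{rem}

\section{One Trajectory in a Non-constant Magnetic Field}\label{sec:field}

Fix $z=(x,\xi)$ and $z'=(x',\xi')$. Let $(X,\Xi)=\Phi_t(z)$ and
\[
\psi\coloneqq e^{-it\Ham/\hbar}\varphi_{z'},\qquad J\coloneqq\re(\overline\psi\,\Pi\psi),\qquad D\coloneqq\Pi-v.
\]
The functionals to be estimated are
\[
\E^\lambda(t)\coloneqq\|(y-X)\psi\|^2+\lambda^2\|(-i\hbar\nabla-\Xi)\psi\|^2,\qquad\Et(t)\coloneqq\|(y-X)\psi\|^2+\|D\psi\|^2,
\]
and we write $\E\coloneqq\E^1$. Identities for time derivatives are understood in integrated form.

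\subsection{Second Moments and Ehrenfest's Equations}

\begin{lem}\label{Ehrenfest}
The energy $\langle\Ham\rangle=\frac12\|\Pi\psi\|^2+\langle U\rangle$ is finite and constant, and $\|y\psi\|$ is locally bounded in time. For every real $\phi\in C^1(\R^d)$ with $|\nabla\phi|\leq C(1+|y|)$,
\begin{equation}\label{Ehr}
\frac d{dt}\langle\phi\rangle=\int\nabla\phi\cdot J\,dy,\qquad\frac d{dt}\langle\Pi\rangle=\int BJ\,dy-\langle y+\nabla V\rangle.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1. Energy.} For $\varphi\in C_0^\infty$ we have $\langle\varphi,\Ham\varphi\rangle=\frac12\|\Pi\varphi\|^2+\|\sqrt U\varphi\|^2$. Moreover $|\nabla U|^2\leq2(1+L)U$, because Taylor's formula gives
\[
0\leq U\Big(y-\frac{\nabla U(y)}{1+L}\Big)\leq U(y)-\frac{|\nabla U(y)|^2}{2(1+L)}.
\]
Since $C_0^\infty$ is a core, $\Pi$, $\sqrt U$ and $\nabla U$ are continuous from $\mathrm{Dom}(\Ham)$, with the graph norm, to $L^2$, and the energy identity holds on $\mathrm{Dom}(\Ham)$. The distribution $\Ham\varphi_{z'}$ lies in $L^2$, so $\varphi_{z'}\in\mathrm{Dom}(\Ham)$. Hence $\psi\in C(\R;\mathrm{Dom}(\Ham))\cap C^1(\R;\mathfrak H)$ and its energy is constant.

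\textbf{Step 2. Observables controlled by the energy.} Let $T$ be symmetric and continuous from $\mathrm{Dom}(\Ham)$ to $\mathfrak H$. The increment of $\langle T\rangle$ between $t'$ and $t$ equals $\re\langle T(\psi(t)+\psi(t')),\psi(t)-\psi(t')\rangle$. Therefore
\begin{equation}\label{abstract}
\frac d{dt}\langle T\rangle=\frac2\hbar\operatorname{Im}\langle T\psi,\Ham\psi\rangle.
\end{equation}
On $C_0^\infty$ the right hand side is the quadratic form of $\frac i\hbar[\Ham,T]$. Take $T=\phi$, with $\phi$ and $\nabla\phi$ bounded, or $T=\Pi_k$. Since $[\Pi_l,\Pi_k]=-i\hbar B_{kl}$, we have, as forms on $C_0^\infty$,
\begin{equation}\label{comm}
\frac i\hbar[\Ham,\phi]=\frac12(\nabla\phi\cdot\Pi+\Pi\cdot\nabla\phi),\qquad\frac i\hbar[\Ham,\Pi_k]=\frac12\sum_l(B_{kl}\Pi_l+\Pi_lB_{kl})-\partial_kU.
\end{equation}
By Step 1, these forms and the right hand side of \eqref{abstract} are continuous in the graph norm. So \eqref{Ehr} follows by density, for such $\phi$.

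\textbf{Step 3. Unbounded $\phi$.} The functions $\phi_n=|y|^2/(1+|y|^2/n)$ satisfy $|\nabla\phi_n|\leq2\sqrt{\phi_n}$, whence $\frac d{dt}\langle\phi_n\rangle\leq\langle\phi_n\rangle+\|\Pi\psi\|^2$. Gronwall's inequality and monotone convergence bound $\|y\psi\|$. For general $\phi$, apply Step 2 to $\chi(y/n)\phi(y)$, where $\chi\in C_0^\infty$ equals $1$ near the origin, and use dominated convergence.
\end{proof}

In particular $-i\hbar\nabla\psi=\Pi\psi-A\psi\in L^2$, so $\E^\lambda$ and $\Et$ are finite.

\subsection{The Gronwall Estimate}

\begin{thm}\label{Gronwall}
Put $F(t,y)\coloneqq(B(y)-B(X))v-(\nabla V(y)-\nabla V(X))$. Then
\begin{equation}\label{key}
\frac12\frac d{dt}\Et=\re\langle D\psi,F\psi\rangle.
\end{equation}
If the energy of $z$ is at most $\rho_0^2$, then $|F|\leq\gamma|y-X|$, and for $t\geq0$
\begin{equation}\label{growth}
\Et(t)\leq e^{\gamma t}\Et(0),\qquad\E(t)\leq\beta e^{\gamma t}\E(0).
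\end{equation}
\end{thm}

\begin{proof}
Differentiate \eqref{idea}, using \eqref{Newton}, \eqref{Ehr} and $\langle\Pi\rangle=\int J\,dy$:
\begin{align*}
\frac12\frac d{dt}\Et={}&-\int\nabla V\cdot J\,dy-\nabla V(X)\cdot v-v\cdot\langle y\rangle-X\cdot\langle\Pi\rangle\\
&-\big(B(X)v-X-\nabla V(X)\big)\cdot\langle\Pi\rangle-\int v\cdot BJ\,dy+v\cdot\langle y+\nabla V\rangle.
\end{align*}
The terms $v\cdot\langle y\rangle$ and $X\cdot\langle\Pi\rangle$ cancel. Since $B$ is skew-symmetric, $-v\cdot BJ=Bv\cdot J$ and $F\cdot v=-(\nabla V(y)-\nabla V(X))\cdot v$. The right hand side is thus $\int F\cdot(J-v|\psi|^2)\,dy$, which is \eqref{key}.

Conservation of the classical energy and $U\geq0$ give $|v|\leq\sqrt2\rho_0$. Hence $|F|\leq\gamma|y-X|$, and
\[
\frac d{dt}\Et\leq2\gamma\|(y-X)\psi\|\,\|D\psi\|\leq\gamma\Et.
\]
Finally, $D$ and $-i\hbar\nabla-\Xi$ differ by $A(y)-A(X)$, which is bounded by $K|y-X|$. So each of $\E$ and $\Et$ is at most $\max(2,1+2K^2)=\sqrt\beta$ times the other, and \eqref{growth} follows.
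\end{proof}

\section{Monge-Kantorovich Convergence}\label{sec:MK}

We now display the dependence of $\E^\lambda$ on $z$ and $z'$.

\begin{lem}\label{mixture}
For every coupling $\pi$ of $f^{\ini}$ and $\mu^{\ini}$,
\begin{equation}\label{mix}
\MK^\lambda\big(f(t),\Hus[R_\hbar(t)]\big)^2\leq\int\E^\lambda(t;z,z')\,\pi(dz\,dz')+(1+\lambda^2)\frac{d\hbar}2.
\end{equation}
Furthermore
\begin{equation}\label{initial}
\E^\lambda(0;z,z')=|x-x'|^2+\lambda^2|\xi-\xi'|^2+(1+\lambda^2)\frac{d\hbar}2.
\end{equation}
\end{lem}

\begin{proof}
Let $w_{z'}(q,p)$ be the Husimi transform of $|\psi(t)\rangle\langle\psi(t)|$, and let $G$ be the centered Gaussian density on $\R^d$ with covariance $\frac\hbar2I$. By Plancherel's theorem the marginals of $w_{z'}$ are $G\star|\psi|^2$ and $G\star|\widehat\psi|^2$, where $\widehat\psi$ is the unitary Fourier transform at scale $\hbar$. Hence $w_{z'}$ is a probability density and
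\begin{equation}\label{moment}
\int\left(|q-X|^2+\lambda^2|p-\Xi|^2\right)w_{z'}(q,p)\,dq\,dp=\E^\lambda(t;z,z')+(1+\lambda^2)\frac{d\hbar}2.
\end{equation}
By linearity $\Hus[R_\hbar(t)]=\int w_{z'}\,\mu^{\ini}(dz')$. So the probability measure
\[
\int\delta_{\Phi_t(z)}\otimes w_{z'}\ \pi(dz\,dz')
\]
couples $f(t)$ with $\Hus[R_\hbar(t)]$, and by \eqref{moment} its cost is the right hand side of \eqref{mix}. Formula \eqref{initial} follows from $|\varphi_{z'}|^2=G(\cdot-x')$ and $|\widehat{\varphi_{z'}}|^2=G(\cdot-\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, inequality \eqref{first}]
For $\pi$-a.e. $(z,z')$ the energy of $z$ is at most $\rho_0^2$. So \eqref{growth} and \eqref{initial} give $\E(t;z,z')\leq\beta e^{\gamma t}(|z-z'|^2+d\hbar)$. Insert this in \eqref{mix} and take the infimum over $\pi$.
\end{proof}

\section{Estimate for a Shifted Cost}\label{sec:shift}

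For a real vector field $g(t,y)$ set
\[
\E[g]\coloneqq\|(y-X)\psi\|^2+\|(D-g)\psi\|^2,\qquad g'\coloneqq\partial_tg+(\nabla g)v.
\]
Thus $\Et=\E[0]$ and $\E=\E[A-A(X)]$. Passing from $\E$ to $\Et$ and back costs the factor $\beta$, even at $t=0$. To obtain \eqref{second} we reduce this loss by choosing $g$ halfway between the two. We shall use the following consequence of \eqref{Ehr}:
\begin{equation}\label{position}
\frac12\frac d{dt}\|(y-X)\psi\|^2=\re\langle D\psi,(y-X)\psi\rangle.
\end{equation}

\begin{lem}\label{shift}
Let $g$ be of class $C^1$ and smooth in $y$. Suppose that $\nabla g$, $\Delta g$ and $(|g|+|\partial_tg|)/(1+|y|)$ are bounded, locally uniformly in $t$. Then
\begin{align*}
\frac12\frac d{dt}\E[g]={}&\re\langle(D-g)\psi,(F-g')\psi\rangle+\langle g\psi,(y-X)\psi\rangle-\re\langle D\psi,(\nabla g)D\psi\rangle\\
&+\re\big\langle D\psi,\big((\nabla g-B)^Tg+\tfrac{i\hbar}2\Delta g\big)\psi\big\rangle.
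\end{align*}
\end{lem}

\begin{proof}
Write $T^\bullet\coloneqq\partial_tT+\frac i\hbar[\Ham,T]$ and $(\operatorname{div}B)_k\coloneqq\sum_l\partial_lB_{kl}$. By \eqref{Newton} and \eqref{comm},
\[
g^\bullet=g'+(\nabla g)D-\tfrac{i\hbar}2\Delta g,\qquad D^\bullet=BD+F-(y-X)-\tfrac{i\hbar}2\operatorname{div}B.
\]
Suppose first that $g$ vanishes for $y$ outside a fixed ball. Step 2 of Lemma \ref{Ehrenfest} applies to $T=\frac12(g\cdot D+D\cdot g)$ and to $T=|g|^2$, the dependence on time adding $\langle\partial_tT\rangle$. With the Leibniz rule it gives
\[
\frac d{dt}\re\langle g\psi,D\psi\rangle=\re\langle g^\bullet\psi,D\psi\rangle+\re\langle g\psi,D^\bullet\psi\rangle,\qquad\frac12\frac d{dt}\|g\psi\|^2=\re\langle g\psi,g^\bullet\psi\rangle.
\]
These formulas extend to general $g$ by dominated convergence applied to $\chi(y/n)g$. Combine them with \eqref{key} and $\E[g]=\Et-2\re\langle g\psi,D\psi\rangle+\|g\psi\|^2$, noting that $\re\langle g\psi,ih\psi\rangle=0$ for every real field $h$.
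\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, inequality \eqref{second}]
If $K<1/\sqrt2$ we may raise it to $1/\sqrt2$ without changing $\beta$. So we assume $\kappa\coloneqq1+2K^2\geq2$, and $\beta=\kappa^2$. Let $z$ have energy at most $\rho_0^2$, and abbreviate
\begin{gather*}
s^2\coloneqq\frac{d\hbar}2,\qquad r^2\coloneqq|z-z'|^2+s^2,\qquad\nu\coloneqq\sqrt2K'\rho_0,\\
a\coloneqq\|(y-X)\psi\|,\qquad b\coloneqq\|D\psi\|,\qquad\ell^2\coloneqq a^2+\frac{s^2}4.
\end{gather*}
Since $2+L^2\geq L+\frac74$ and $\max(2K'^2,1)\geq\sqrt2K'$, we have $\alpha\geq\gamma+\nu+\frac74$. By \eqref{mix}, it suffices to show that
\begin{equation}\label{goal}
\E(t)+s^2\leq\kappa^2e^{(\gamma+\nu+7/4)t}r^2.
\end{equation}

\textbf{Step 1. Choice of $g$.} Let $\zeta$ be uniformly distributed in the centered ball of radius $s/4$ in $\R^d$, and put
\[
g(t,y)\coloneqq\mathbb E\,A\Big(\frac{X+y}2+\zeta\Big)-A(X).
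\]
The mean square distance from $\frac{X+y}2+\zeta$ to either $X$ or $y$ is at most $\frac14(|y-X|^2+\frac{s^2}4)$. Also $g'=\mathbb E\big(\nabla A(\frac{X+y}2+\zeta)-\nabla A(X)\big)v$. Therefore
\begin{equation}\label{g1}
\|g\psi\|\leq\frac{K\ell}2,\qquad\|(A-A(X)-g)\psi\|\leq\frac{K\ell}2,\qquad\|g'\psi\|\leq\frac{\nu\ell}2.
\end{equation}
By the divergence theorem, the mean of $\Delta A$ over a ball of radius $s/4$ has length at most $4dK/s$. Thus
\begin{equation}\label{g2}
|\nabla g|\leq\frac K2,\qquad\frac\hbar2|\Delta g|\leq\frac{\hbar dK}{2s}=Ks.
\end{equation}

\textbf{Step 2. Comparison with $\E$.} Set $\F\coloneqq\E[g]+\frac12K^2\ell^2$. Since $\int(y-X)\cdot\nabla|\psi|^2dy=-d$, expanding the square gives
\[
\E[g]-2s^2=\|(D-g-i(y-X))\psi\|^2.
\]
The same holds with $A-A(X)$ in place of $g$. By \eqref{g1}, the numbers $\sqrt{\E-2s^2}$ and $\sqrt{\E[g]-2s^2}$ therefore differ by at most $K\ell/2$. From $(u+w)^2\leq\frac32u^2+3w^2$ we get
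\begin{equation}\label{compare}
\E+s^2\leq\tfrac32\F.
\end{equation}
At $t=0$ we have $\E-2s^2=|z-z'|^2$ and $\ell^2\leq\frac54r^2$, so that
\begin{equation}\label{F0}
\F(0)\leq2s^2+2|z-z'|^2+K^2\ell(0)^2\leq\left(2+\tfrac54K^2\right)r^2.
\end{equation}

\textbf{Step 3. The derivative of $\F$.} The real field $h\coloneqq(\nabla g-B)^Tg+\frac12K^2(y-X)$ satisfies $\|h\psi\|\leq\frac{5K}2\cdot\frac{K\ell}2+\frac12K^2\ell=\frac74K^2\ell$. Lemma \ref{shift}, together with \eqref{position}, \eqref{g1} and \eqref{g2}, yields
\[
\dot\F\leq(2\gamma a+\nu\ell)\|(D-g)\psi\|+K(\ell^2+b^2)+2b\sqrt{\left(\tfrac74K^2\ell\right)^2+K^2s^2}.
\]
The square root appears because $h$ is real and $\frac{i\hbar}2\Delta g$ is imaginary. Since $\E[g]\geq2s^2$, the first term is at most $\gamma\E[g]+\frac\nu2(\E[g]+\frac{s^2}4)\leq(\gamma+\nu)\F$. By Young's inequality the last term is at most $\frac74K^2(b^2+\ell^2)+\frac47s^2$.

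It remains to bound $\ell^2+b^2=\Et+\frac{s^2}4$. At $t=0$,
\[
D\psi=\big(\xi'-\xi+A(y)-A(x)+i(y-x')\big)\varphi_{z'},
\]
so $b(0)^2\leq3|\xi-\xi'|^2+\frac32K^2a(0)^2+s^2$. Moreover $s\leq a(0)$, $a(0)^2+|\xi-\xi'|^2=r^2$ and $3\leq\frac94+\frac32K^2$. Hence \eqref{growth} gives $\ell^2+b^2\leq(\frac94+\frac32K^2)e^{\gamma t}r^2$, and
\begin{equation}\label{Fdot}
\dot\F\leq(\gamma+\nu)\F+C_Ke^{\gamma t}r^2,\qquad C_K\coloneqq\left(K+\tfrac74K^2\right)\left(\tfrac94+\tfrac32K^2\right)+\tfrac47.
\end{equation}

\textbf{Step 4. Conclusion.} Using $K^2=\frac{\kappa-1}2$, $K\leq\kappa/\sqrt8$ and $\kappa\geq2$, we find
\begin{gather*}
\tfrac32\left(2+\tfrac54K^2\right)=3+\tfrac{15}{16}(\kappa-1)\leq\tfrac{63}{64}\kappa^2,\\
\tfrac32C_K\leq\tfrac98(\kappa+2)\left(\tfrac\kappa{\sqrt8}+\tfrac78(\kappa-1)\right)+\tfrac67\leq1.383\kappa^2+1.78\kappa-1.11\leq2\kappa^2.
\end{gather*}
In each line the last inequality holds at $\kappa=2$, and the gap increases for $\kappa\geq2$. Now \eqref{compare}, \eqref{F0}, \eqref{Fdot} and Gronwall's inequality give
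\[
\E(t)+s^2\leq\kappa^2e^{(\gamma+\nu)t}\left(\tfrac{63}{64}+2t\right)r^2.
\]
Since $\frac{63}{64}+2t=1+\frac74t+t^2-(t-\frac18)^2\leq e^{7t/4}$, this proves \eqref{goal}.
\end{proof}

\section{Estimate for the Vector Potential $\frac1\epsilon x^\bot$}\label{sec:eps}

\begin{proof}[Proof of Theorem \ref{strong}]
Adding a constant to $V$, we may assume $(\mathbb V)$. Apply Lemma \ref{shift} with $g=\frac1\epsilon(y-X)^\bot$, so that $P\coloneqq D-g=-i\hbar\nabla-\Xi$ and $\E[g]=\E$. Here $g'=0$, $\Delta g=0$ and $g\cdot(y-X)=0$. The matrix $\nabla g=\frac12B$ is skew-symmetric, and $(\nabla g-B)^Tg=-\epsilon^{-2}(y-X)$. The lemma and \eqref{position} thus become
\[
\frac12\dot\E=\re\big\langle P\psi,\big(F-\epsilon^{-2}(y-X)\big)\psi\big\rangle,\qquad\frac12\frac d{dt}\|(y-X)\psi\|^2=\re\langle P\psi,(y-X)\psi\rangle.
\]
As $B$ is constant, $|F|\leq L|y-X|$ for every trajectory. Since $\E^\epsilon=\epsilon^2\E+(1-\epsilon^2)\|(y-X)\psi\|^2$, we obtain
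\[
\frac d{dt}\E^\epsilon=2\epsilon^2\re\langle P\psi,(F-(y-X))\psi\rangle\leq2\epsilon^2(1+L)\|P\psi\|\,\|(y-X)\psi\|\leq\epsilon(1+L)\E^\epsilon.
\]
Gronwall's inequality and Lemma \ref{mixture}, with $\lambda=\epsilon$ and $d=2$, finish the proof.
\end{proof}

\begin{rem}\label{counter}
The weight cannot be removed. Take $V=0$, $\mu^{\ini}=\delta_0$, $\epsilon\leq1$ and $\omega\coloneqq\sqrt{1+\epsilon^{-2}}$. Then
\[
\Ham=\tfrac12\left(-\hbar^2\Delta+\omega^2|y|^2\right)-\tfrac{i\hbar}\epsilon\,y^\bot\cdot\nabla.
\]
The last term vanishes on radial functions, so $\varphi_0$ evolves under the harmonic oscillator of frequency $\omega$. At the quarter period $t=\frac\pi{2\omega}$ this gives $\|\hbar\nabla\psi\|^2=\omega^2\|y\varphi_0\|^2=\omega^2\hbar$.

Let $f^{\ini}$ be a density whose support shrinks to the origin. The flow is linear, so the support of $f(t)$ shrinks to the origin too. By \eqref{moment}, the limit of $\MK(f(t),\Hus[R_\hbar(t)])^2$ is at least $\omega^2\hbar\geq\hbar/\epsilon^2$. On the other hand, the upper bound stated in Theorem 2.6 of \cite{BP} is here
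\[
e^{2t}\left(\MK(f^{\ini},\delta_0)^2+\tfrac12(1+\epsilon^2)\hbar\right)+\tfrac12(1+\epsilon^2)\hbar,
\]
whose limit is at most $(e^\pi+1)\hbar$. For small $\epsilon$ that bound fails, and so does any fixed multiple of it.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP} I. Ben Porat. The magnetic Liouville equation as a semi-classical limit. arXiv:2210.04375. Statements and numbering refer to the arXiv text.

\bibitem{BP2} I. Ben Porat. From magnetized Coulombic quantum dynamics to magnetized fluids. arXiv:2608.18476.

\bibitem{Br} Y. Brenier. Convergence of the Vlasov-Poisson system to the incompressible Euler equations. Comm. Partial Differential Equations \textbf{25}: 737--754 (2000).

\bibitem{BJ} J. C. Bronski and R. L. Jerrard. Soliton dynamics in a potential. Math. Res. Lett. \textbf{7}: 329--342 (2000).

\bibitem{CS} L. Chen and S. Stegm\"uller. From many-body Schr\"odinger dynamics to magnetic Vlasov equation. arXiv:2611.10583.

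\bibitem{CY} J. J. Chong and Z. You. A gauge-covariant semiclassical limit from the magnetic Hartree-Fock equation to the magnetic Vlasov-Poisson equation. arXiv:2609.16511.

\bibitem{CH} J. Cotler and F. Hern\'andez. An Egorov theorem for Wasserstein distances. arXiv:2509.07185.

\bibitem{FS} G. Friesecke and B. Schmidt. A sharp version of Ehrenfest's theorem for general self-adjoint operators. arXiv:1003.3372.

\bibitem{GP} F. Golse and T. Paul. The Schr\"odinger equation in the mean-field and semiclassical regime. Arch. Ration. Mech. Anal. \textbf{223}: 57--94 (2017).

\bibitem{GP2} F. Golse and T. Paul. Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction. Comm. Pure Appl. Math. \textbf{75}: 1332--1376 (2022).

\bibitem{LS} H. Leinfelder and C. G. Simader. Schr\"odinger operators with singular magnetic vector potentials. Math. Z. \textbf{176}: 1--19 (1981).

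\bibitem{Sq} M. Squassina. Soliton dynamics for the nonlinear Schr\"odinger equation with magnetic field. arXiv:0811.2584.

\end{thebibliography}
\end{document}
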